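\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}
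\DeclareMathOperator{\sw}{sw}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\LNP}{\mathrm{LNP}}
\newcommand{\lc}{\mathrm{lc}}

\begin{document}

\title[A Herbrand inequality for ramification slopes]{A Herbrand inequality for the ramification slopes\\ of \'etale sheaves on regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a locally constant \'etale sheaf on the complement of a divisor in a regular scheme, of equal or mixed characteristic. We attach a Herbrand function to every arc in the scheme. We prove that the ramification slopes of the sheaf on the arc, transformed by this function, are weakly majorized by the Abbes--Saito slopes along the divisor, counted with intersection multiplicities. This sharpens Hu's inequality for conductor divisors on smooth varieties, and extends it to all slopes and to regular schemes.

We also prove a converse. On a smooth variety of dimension at least two, for any divisor and any arc, every system of slopes allowed by these inequalities is approximated by a sheaf, up to a common multiplicity.
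\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{setting}
Fix a prime $p$ and a finite field $\Lambda$ of characteristic different from $p$. Let $X$ be a regular noetherian $\bZ_{(p)}$-scheme, $D$ a reduced divisor on $X$ with irreducible components $D_1,\dots,D_m$, and $\sF$ a locally constant sheaf of $\Lambda$-vector spaces of rank $n$ on $U=X-D$. At the generic point of $D_i$, the ramification filtration of Abbes and Saito \cite{AS} gives slopes
\[
c_1(\sF,D_i)\geq\dots\geq c_n(\sF,D_i)\geq 1 .
\]
The first one is the \emph{conductor}, and their sum is the \emph{total dimension}.

\subsection{}
By an \emph{arc} we mean a morphism $f:\spec V\to X$ sending the generic point to $U$ and the closed point to $D$, where $V$ is a complete discrete valuation ring whose residue field $k$ is algebraically closed of characteristic $p$. Let $e_i$ be the multiplicity of $f^*D_i$, and let $c_1(f^*\sF)\geq\dots\geq c_n(f^*\sF)$ be the slopes of $f^*\sF$. They are the classical upper numbering slopes increased by $1$.

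A basic problem, rooted in the work of Deligne and Laumon \cite{La}, is to find how the slopes along the $D_i$ constrain those on an arc. Hu proved that, for smooth varieties over a perfect field, the conductor divisor decreases under pull-back \cite[Theorem 1.4]{Hu}. For an arc coming from a curve, this reads
\begin{equation}\label{hu}
c_1(f^*\sF)\leq\sum_i e_i\,c_1(\sF,D_i).
\end{equation}
We show that \eqref{hu} can be strengthened whenever the arc is not immersed, that the stronger bound holds for all partial sums of slopes on any regular scheme, and that it is then optimal in the geometric case.

\subsection{}\label{defphi}
Let $\pi$ be a uniformizer of $V$, let $W=W(k)$, and let $x\in X$ be the image of the closed point. Denote by $V_f\subseteq V$ the closed $W$-subalgebra generated by the image of $\sO_{X,x}$. For $\eta\in W[[Z]]$, write $\eta(Z+t)=\sum_l\eta^{[l]}(Z)t^l$. We put
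\[
\delta_l=\min\{\ord\eta^{[l]}(\pi)\;;\;\eta(\pi)\in V_f\},\qquad
\varphi_f(r)=\min_{l\geq1}\,(lr+\delta_l)\quad(r\geq0).
\]
We call $\varphi_f$ the \emph{Herbrand function} of $f$. It does not depend on $\pi$, and $\varphi_f(r)\geq r$ (subsection \ref{propphi}). Our main result is the following.

\begin{theorem}[cf.\ Theorem \ref{mainA}]\label{main}
For every arc $f$ and every $1\leq\nu\leq n$, we have
\begin{equation}\label{mainineq}
\sum_{j=1}^\nu\varphi_f\big(c_j(f^*\sF)\big)\ \leq\ \sum_{i=1}^m e_i\sum_{j=1}^\nu c_j(\sF,D_i).
\end{equation}
\end{theorem}

\subsection{}
Suppose that $X$ is a smooth $k$-variety and $f$ a $k$-morphism. If $f$ is immersed, then $\varphi_f(r)=r$. Otherwise $\varphi_f(r)\geq r+1$ for $r\geq1$, so that \eqref{hu} is never an equality. If $f$ has multiplicity $e$ prime to $p$, then $\varphi_f(r)=r+e-1$ for $r\geq1$. The gain can be much larger for wild arcs. For the plane arc $(\pi^p,\pi^{pa+1})$ with $a\geq1$, we have $\varphi_f(r)=\min(pr,r+pa)$ for $r\geq1$.

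If $X$ is a trait and $f$ is a totally ramified Galois covering of degree $e$, then $\varphi_f(r)=e(1+\varphi(r-1))$, where $\varphi$ is the usual Herbrand function. In this case \eqref{mainineq} follows from the classical behaviour of upper ramification groups under restriction to a subgroup.

The second result says that, in the setting of \cite{Hu}, the inequalities \eqref{mainineq} cannot be improved for any divisor or any arc.

\begin{theorem}[subsection \ref{proofconverse}]\label{converse}
Let $X$ be the localization of a smooth $k$-variety of dimension at least $2$ at a closed point, and let $f$ be an arc which is a local $k$-morphism. Assume that $\Lambda$ contains a primitive $p$-th root of unity. Let $\alpha_{i1}\geq\dots\geq\alpha_{in}\geq1$ $(1\leq i\leq m)$ and $\gamma_1\geq\dots\geq\gamma_n\geq1$ be real numbers such that
\begin{equation}\label{allowed}
\sum_{j\leq\nu}\varphi_f(\gamma_j)\leq\sum_ie_i\sum_{j\leq\nu}\alpha_{ij}\qquad(1\leq\nu\leq n).
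\end{equation}
Then, for every $\varepsilon>0$, there are $N_0\geq1$ and a locally constant sheaf of rank $nN_0$ on $U$ whose slopes along $D_i$ and on $f$ differ by less than $\varepsilon$ from the $\alpha_{ij}$ and the $\gamma_j$ respectively, each repeated $N_0$ times.
\end{theorem}

In particular, partial sums cannot be replaced by single slopes. Slopes close to $(4,2)$ along a smooth divisor may become close to $(3,3)$ on a transversal curve. We do not prove a converse in mixed characteristic.

\subsection{}
Theorem \ref{main} has a consequence for arbitrary morphisms. Put
\[
\NP^\nu_X(\sF)=\sum_i\Big(\sum_{j\leq\nu}c_j(\sF,D_i)\Big)D_i ,
\]
and define $\LNP^\nu_X(\sF)$ in the same way from the logarithmic slopes.

\begin{corollary}[subsection \ref{proofcor}]\label{divisors}
Let $Y$ be a normal noetherian scheme and $f:Y\to X$ a morphism such that $f^{-1}(U)$ is dense in $Y$. Let $1\leq\nu\leq n$.
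\begin{itemize}
\item[(1)] We have $f^*\NP^\nu_X(\sF)\geq\NP^\nu_Y(f^*\sF)$.
\item[(2)] If $D$ has simple normal crossings, then $f^*\LNP^\nu_X(\sF)\geq\LNP^\nu_Y(f^*\sF)$.
\end{itemize}
\end{corollary}

\subsection{}
For smooth varieties over a perfect field, the case $\nu=1$ of Corollary \ref{divisors} is \cite[Theorems 1.4 and 1.5(1)]{Hu}. In the same setting, the case $\nu=n$ of (1) is due to Hu and Yang \cite{HY}, after Saito \cite{Sa1}. The case $\nu=n$ of (2) is due to Hu \cite{Hu19}, following a prediction of Esnault and Kerz \cite{EK}. Hu and Teyssier \cite{HT} later treated conductor divisors in smooth families, again in equal characteristic. The proof of \eqref{hu} in \cite{Hu} uses singular supports, characteristic cycles and auxiliary Artin--Schreier sheaves. Our proof of Theorem \ref{main} uses none of these. The sheaves in Theorem \ref{converse} are elaborations of those in \cite[\S5]{Hu}.

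\subsection{}
Here is the idea of the proof. The slopes on an arc are the radii of the discs, in the parameter of the arc, on which the sheaf acquires sections. The arc maps the disc of logarithmic radius $\rho$ into a polydisc of logarithmic radius $\varphi_f(\rho)$ in $X$. Convergence on a polydisc can be tested on a generic line through its centre. Such a line meets $D$ only above the generic points of the $D_i$, and an inequality of Poisson--Jensen type on the line gives \eqref{mainineq}.

In mixed characteristic, one direction of the polydisc is arithmetic. Our discs are therefore built on Witt vectors, as in \cite{FF,Ke2}, and are not analytic spaces over a field. For this reason we prove what we need about them. Several ingredients have well-known models on ordinary rigid discs. Proposition \ref{stable} adapts the Grauert--Remmert stability theorem \cite[5.3.2]{BGR}. The rank two valuations and the residue formula of \S\ref{secram} follow Kato \cite{Ka}; see also \cite{Hub,CTT}. The variation of conductors with the radius was studied by Ramero \cite{Ra} and Bah \cite{Bah}. The use of partial sums of radii comes from $p$-adic differential equations \cite{Ke1,Pu}.

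\subsection{}
We collect facts on slopes in \S\ref{secslopes}. Formal discs are introduced in \S\ref{secdisc}, and their Galois coverings are studied in \S\ref{secram}. Theorem \ref{main} and Corollary \ref{divisors} are proved in \S\ref{secmain}, and Theorem \ref{converse} in \S\ref{secconv}.

\subsection*{Notation}
Valuations, norms, distances and radii are written additively, so a larger radius gives a smaller ball. If a group $H$ acts on a vector space $M$, we put $\codim M^H=\dim M/M^H$.

\section{Ramification slopes and Herbrand functions}\label{secslopes}

\subsection{}
Let $V$ be a discrete valuation ring over $\bZ_{(p)}$, let $F$ be the fraction field of its completion, and let $G_F^r$ $(r\in\mathbb Q_{>0})$ be the non-logarithmic filtration of the absolute Galois group \cite{AS}. For $r\leq1$, the group $G_F^r$ is the inertia group. If the residue field is perfect, $G_F^{r+1}$ is the classical upper numbering group of index $r$. For an $n$-dimensional continuous representation $M$ of $G_F$ over $\Lambda$, we put
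\[
a_j(M)=\sup\{r\;;\;\codim M^{G^r_F}\geq j\}\qquad(1\leq j\leq n),
\]
with $\sup\emptyset=0$. The slopes of $M$ are $c_j(M)=\max(a_j(M),1)$. The logarithmic slopes are denoted by $\lc_1(M)\geq\dots\geq\lc_n(M)$.

\subsection{}\label{facts}
We use the following known properties.
\begin{itemize}
\item[(a)] Let $V\to V'$ be any extension of discrete valuation rings, of ramification index $e$. Then $G_{F'}^{er}$ maps into $G_F^r$, so that $a_j(M|_{F'})\leq e\,a_j(M)$. This is the functoriality of the construction in \cite[\S3.1]{AS}; see also \cite[\S4]{Sa2}.
\item[(b)] If the residue characteristic is $p$, there is an extension $V\to V'$ with $e=1$, with $V'$ complete and its residue field $k'$ algebraically closed, such that $G^r_{F'}\to G^r_F$ is surjective for all $r$. If $V$ has characteristic $p$ and residue field $\kappa$, we may also require $\Omega^1_V\otimes\kappa\to\Omega^1_{V'}\otimes k'$ to be injective. One takes a tangentially dominant extension \cite[Theorem 2.3, Proposition 2.5]{Sa3}. The surjectivity for $r\leq1$ follows from that for $r>1$, since $e=1$.
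\item[(c)] Let $F'\neq F$ be a finite separable totally ramified extension, $\varpi$ a uniformizer of $F'$ and $\Phi$ its minimal polynomial. Then $G_F^r\subseteq G_{F'}$ as soon as
\[
r>\ord\Phi'(\varpi)+\max_{\varpi'}\ord(\varpi'-\varpi),
\]
where $\varpi'$ runs over the other roots of $\Phi$ and $\ord(F^\times)=\bZ$ \cite[\S6]{AS}.
\item[(d)] We have $\lc_j\leq c_j\leq\lc_j+1$, and a tame extension of ramification index $e$ multiplies each $\lc_j$ by $e$ \cite[Proposition 3.15]{AS}.
\end{itemize}

\subsection{}\label{propphi}
Let $f$ be an arc. If $e_i>0$, a local equation of $D_i$ has the form $\eta(\pi)$ with $\eta\in Z^{e_i}W[[Z]]^\times$, so $\delta_{e_i}=0$. Hence $\varphi_f$ is a concave piecewise linear bijection of $[0,\infty)$, and
\begin{equation}\label{phibound}
r\leq\varphi_f(r)\leq e_ir\qquad\text{whenever }e_i>0.
\end{equation}
Moreover, $V$ is finite over $W[[\eta]]$. So $V_f$ is a complete noetherian local ring with residue field $k$, over which $V$ is finite.

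For any $\eta$, the number $\varphi_\eta(r)=\inf_{l\geq1}(lr+\ord\eta^{[l]}(\pi))$ is the Gauss valuation of radius $r$ of $\eta(\pi+t)-\eta(\pi)$. When $\eta(\pi)$ runs over $V_f$, these series generate the kernel of
\[
V[[t]]\to V\otimes_{V_f}V,\qquad t\mapsto1\otimes\pi-\pi\otimes1 .
\]
Changing $\pi$ multiplies $t$ by a unit, which preserves Gauss valuations. So $\varphi_f$ is independent of $\pi$. For fixed $r$ and $\lambda$, the $\eta$ with $\varphi_\eta(r)\geq\lambda$ form a closed $W$-subalgebra. Consequently, if $V=k[[\pi]]$ and $V_f$ is topologically generated by $f_1,\dots,f_d$, then $\varphi_f=\min_j\varphi_{f_j}$.

\section{Formal discs over Witt vectors}\label{secdisc}

\subsection{}\label{constants}
In this section and the next, $k$ is any algebraically closed field of characteristic $p$. The field of Hahn series $C=k((s^\bR))$ is algebraically closed and spherically complete. We put $R=W(\sO_C)$ and write $s^a$ for the Teichm\"uller lift $[s^a]$. The ring $R$ is a $(p,s)$-adically complete local domain. Its maximal ideal is generated by $p$ and $\fn=\bigcup_{a>0}s^aR$. A \emph{constant} is either $0$ or an element $c=s^au$ of $R[1/s]$ with $a\in\bR$ and $u\in R^\times$. We put $v(c)=a$ and $v(0)=\infty$.

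\subsection{}\label{formaldisc}
A \emph{formal disc} is a ring
\[
\cA=R[[t]]/(p-g),\qquad g\in R[[t]],\quad g(0)\in\fn .
\]
It is local, with maximal ideal $(\fn,t)$. For $b\in\fn$, put $t_b=t-b$. Then $R[[t]]=R[[t_b]]$ and $g(b)\in\fn$. The element $p-g(b)$ is either $p$ times a unit, or primitive of degree one in the sense of \cite[\S2.2]{FF}. So $\sO_b=\cA/(t_b)=R/(p-g(b))$ is either $\sO_C$ or the ring of integers of an untilt of $C$ (\emph{loc.\ cit.}). In both cases, it is the valuation ring of an algebraically closed field, for a real valuation $v_b$ with $v_b(s^a)=a$. Every element of that field is the image of a constant.

Since $R$ is a domain and $p-g(b)\neq0$, the element $p-g$ is not a zero divisor modulo any power of $t_b$. It follows that $t_b$ is not a zero divisor in $\cA$, and that $\cA$ is $t_b$-adically separated and complete. Thus $\cA$ is a domain and $\cA_{(t_b)}$ is a discrete valuation ring. We denote by $K$ the fraction field, by $\ord_b$ the discrete valuation, and by $\wh\cA_b=\varprojlim_l\cA[1/s]/(t_b^l)$ the completion.

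Every $\phi\in\wh\cA_b$ has an \emph{expansion} $\sum_lc_lt_b^l$ in which the $c_l$ are constants. Expansions are not unique. If $\phi\in\cA$, then all $c_l$ lie in $R$.

\begin{lemma}\label{gauss}
Let $r>0$. For $\phi=\sum c_lt_b^l\in\cA$, the number $v_{b,r}(\phi)=\min_l(v(c_l)+lr)$ is independent of the expansion. It defines a valuation of $K$ with value group $\bR$ and residue field $k(T)$, where the class $T$ of $t_b/s^r$ is transcendental over $k$. For given $r$, this valuation depends only on the ideal $J=(t_b,s^r)$.
\end{lemma}

\begin{proof}
Let $F^\lambda$ (resp.\ $F^{>\lambda}$) be the sum of the ideals $s^aJ^l$ with $a\geq 0$ and $a+lr\geq\lambda$ (resp.\ $>\lambda$). The quotient $F^\lambda/F^{>\lambda}$ is a $k$-vector space spanned by the $s^{\lambda-lr}t_b^l$ for $0\leq l\leq N=\lfloor\lambda/r\rfloor$. A linear relation between them lifts to
\[
\sum_{l\leq N}\alpha_ls^{\lambda-lr}t_b^l\in(t_b^{N+1}),\qquad\alpha_l\in\cA .
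\]
Reducing modulo $t_b$ gives $\alpha_0=t_b\alpha'$. Dividing by $t_b$ gives a shorter relation of the same kind, with first coefficient $\alpha_1+s^r\alpha'$. By induction, no $\alpha_l$ is a unit, so the relation is trivial.

Hence $\bigoplus_\lambda F^\lambda/F^{>\lambda}$ is the $k$-algebra of the monoid of monomials $s^at_b^l$, which is a domain. An expansion shows that a non-zero $\phi$ lies in $F^\lambda-F^{>\lambda}$ for $\lambda=\min(v(c_l)+lr)$. The assertions follow.
\end{proof}

If $w$ is an extension of $v_{b,r}$ and $\phi\neq0$, the \emph{reduction} $\wt\phi$ is the residue class of $\phi/s^{w(\phi)}$. For $\phi\in\cA[1/s]$, it is the polynomial in $T$ given by the terms of least valuation in an expansion.

\subsection{}\label{balls}
Let $\bD$ be the set of ideals $(t_b)$. We call them \emph{points} and denote them simply by $b$. The number
\[
d(b,b')=v_b(t_{b'})=\inf\{a\;;\;s^a\in(t_b,t_{b'})\}\in(0,\infty]
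\]
is symmetric. So $d(b,b')\geq r$ if and only if $(t_b,s^r)=(t_{b'},s^r)$, and $d$ is an ultrametric distance on $\bD$. For $0<r<\infty$, we have the closed ball $B[b,r]=\{d(b,\cdot)\geq r\}$ and the open ball $B(b,r)=\{d(b,\cdot)>r\}$. The valuation $v_{b,r}$ depends only on $B[b,r]$.

Since $R\to\sO_{b'}$ is surjective, every point $b'$ of $B[b,r]$ is represented by some $b+s^r\alpha$ with $\alpha\in R$. According to the class $\beta\in k$ of $\alpha$, the ball $B[b,r]$ is the disjoint union of open balls $B_\beta$ of radius $r$. The ball $B_\beta$ corresponds to the place $T=\beta$ of $k(T)$.

Distinct points give non-associate prime elements of $\cA$. So a non-zero $\phi\in\cA$ is divisible by any finite product of factors $t_{b'}^{\ord_{b'}\phi}$ with distinct $b'$. Applying $v_{b,r}$, we see that $\phi$ has finitely many zeros in each ball. Applying $v_b$, we get
\begin{equation}\label{jensen}
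\sum_{b'\neq b}d(b,b')\ord_{b'}\phi\leq v_b(\phi).
\end{equation}

\begin{lemma}\label{nested}
A decreasing sequence of closed balls $B[b_l,r_l]$ has a common point.
\end{lemma}

\begin{proof}
We may choose $b_{l+1}\in b_l+s^{r_l}R$. If $r_l\to\infty$, the $s$-adic limit of the $b_l$ is a common point. Otherwise, choose $0<\varepsilon\leq r_1$ with $g\in(t_{b_1},s^\varepsilon)$. Then $v_b(p)\geq\varepsilon$ for all points $b$ of our balls. After dropping some terms, we may assume that $r_l-r_1<\varepsilon$ for all $l$.

Write $b_l=b_1+s^{r_1}\alpha_l$. The point $b_1+s^{r_1}\alpha$ lies in $B[b_l,r_l]$ if and only if $v_{b_l}(\alpha-\alpha_l)\geq r_l-r_1$. As $v_{b_l}(p)\geq\varepsilon$, this means that the image of $\alpha-\alpha_l$ in $R/p=\sO_C$ has valuation at least $r_l-r_1$. These conditions define nested balls in $\sO_C$, and $C$ is spherically complete.
\end{proof}

\begin{proposition}\label{stable}
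Let $L/K$ be a separable extension of degree $N$. Then the sum $\wt N$ of the residue degrees of the extensions of $v_{b,r}$ to $L$ equals $N$.
\end{proposition}

\begin{proof}
We always have $\wt N\leq N$. Write $v_\rho=v_{b,\rho}$ and $\|\phi\|_\rho=\min_{w|v_\rho}w(\phi)$. If $\epsilon_i(\phi)$ denotes the $i$-th elementary symmetric function of the conjugates of $\phi$, then $\|\phi\|_\rho=\min_i v_\rho(\epsilon_i(\phi))/i$. Let $\wt L$ be the product of the residue fields of the $w|v_r$.

Fix $0<\gamma<v_r(p)$. The completion of $L$ for $\|\cdot\|_r$ is an $N$-dimensional normed space over the completion of $K$, so it has almost orthogonal bases \cite[2.6.2]{BGR}. By density, $L$ has a basis $y_1,\dots,y_N$ with $\|y_i\|_r=0$ and
\[
\Big\|\sum\phi_iy_i\Big\|_r\leq\min_iv_r(\phi_i)+\gamma\qquad(\phi_i\in K).
\]
After rescaling, we may assume that the matrices of multiplication by the $y_i$, in a fixed basis of $L$, have entries in $\cA[1/s]$.

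Let $q\geq1$. For $\alpha=(\alpha_{ij})\in C^{Nq}$, put $y(\alpha)=\sum_{i=1}^N\sum_{j=0}^{q-1}[\alpha_{ij}](t_b/s^r)^jy_i$ and $|\alpha|=\min v(\alpha_{ij})$. Then
\[
|\alpha|\leq\|y(\alpha)\|_r\leq|\alpha|+\gamma .
\]
Teichm\"uller lifts are multiplicative, and additive modulo $p$. Hence
\[
\|y(\alpha+\alpha')-y(\alpha)-y(\alpha')\|_r\geq\min(|\alpha|,|\alpha'|)+v_r(p)>\min(\|y(\alpha)\|_r,\|y(\alpha')\|_r)
\]
unless $\alpha=\alpha'=0$. So $\alpha\mapsto\|y(\alpha)\|_r$ is a norm on $C^{Nq}$, and $y$ induces an injective $k$-linear map from the reduction of this normed space to $\wt L$. Since $C$ is spherically complete with value group $\bR$, the normed space has an orthonormal basis. The image of the map therefore has dimension $Nq$.

Suppose that $\|y(\alpha)\|_r\geq0$. Then $|\alpha|\geq-\gamma$, so $\|y(\alpha)\|_{r/2}\geq-(q+q_0)r/2$ for an integer $q_0\geq 0$ independent of $q$ and $\alpha$. The elements $\epsilon_i=\epsilon_i(y(\alpha))$ of $\cA[1/s]$ thus satisfy $v_r(\epsilon_i)\geq0$ and $v_{r/2}(\epsilon_i)\geq-i(q+q_0)r/2$. By Lemma \ref{gauss}, the residue class of $\epsilon_i$ is a polynomial of degree at most $i(q+q_0)$. So, on the smooth projective curve with ring of rational functions $\wt L$, the polar divisor of the class of $y(\alpha)$ is at most $q+q_0$ times that of $T$. Such functions form a space of dimension at most $(q+q_0)\wt N+N$. Letting $q\to\infty$, we obtain $N\leq\wt N$.
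\end{proof}

\section{Ramification on a formal disc}\label{secram}

\subsection{}
In this section, $\cA$ is a formal disc, $L/K$ is a finite Galois extension with group $G$, and $M$ is a $\Lambda[G]$-module of dimension $n$. For a point $b$ and an integer $0\leq\nu\leq n$, let $Q_b(\nu)$ be the sum $a_1(M)+\dots+a_\nu(M)$ for the discrete valuation ring $\cA_{(t_b)}$. It vanishes unless $b$ ramifies in $L$. The ramified points are zeros of a discriminant, so there are finitely many in each ball $B$. We put $Q_B=\sum_{b\in B}Q_b$.

\subsection{}\label{flags}
Let $w$ be an extension of $v_{b,r}$ to $L$, with decomposition group $G_w$ and inertia group $I_w$. The residue extension defines a finite map $Z_w\to\bP^1_k$ of smooth projective curves. Its degree is $|G_w|$ by Proposition \ref{stable}. We use the ramification theory of general valuations \cite[VI, \S12]{ZS}. The group $I_w$ is a $p$-group, because the value group is divisible. The quotient $\ol G_w=G_w/I_w$ acts faithfully on $Z_w$. The map $Z_w/\ol G_w\to\bP^1_k$ is purely inseparable, so $Z_w/\ol G_w$ has genus $0$.

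A \emph{flag} is a pair $\mu=(w,z)$ with $z\in Z_w(k)$. It lies \emph{above the open ball} $B_\beta$ if $z$ lies above $\beta\in k$. We also allow $z$ to lie above $\infty$. The flags above a given open ball are conjugate under $G$. A flag defines the valuation $\mu(\phi)=(w(\phi),\ord_z\wt\phi)$, with values in the lexicographically ordered group $\bR\times\bZ$. The order $e$ of its stabilizer $G_\mu$ is the ramification index of $z$ over $\bP^1_k$, and $G_\mu$ has a unique $p$-Sylow subgroup $P_\mu\supseteq I_w$.

Choose $u\in L$ with $\mu(u)=(0,1)$. The decomposition field $L^{G_\mu}$ has value group $\bR\times e\bZ$. So $1,u,\dots,u^{e-1}$ is an orthogonal basis of $L$ over it. For $\sigma\in G_\mu-\{1\}$, it follows that
\[
(i(\sigma),j(\sigma)):=\mu(\sigma u/u-1)=\min_{\phi\in L^\times}\mu(\sigma\phi/\phi-1)\geq(0,0).
\]
In particular, $i(\sigma)=\min_\phi w(\sigma\phi/\phi-1)$ does not depend on $z$, and it is positive exactly when $\sigma\in I_w$.

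\subsection{}\label{pairs}
For a $\Lambda[P_\mu]$-module $N$, let $\chi_N(\sigma)\geq0$ be $\dim N$ minus the real part of the Brauer trace of $\sigma$. We put
\[
\lambda(N)=\sum_{\sigma\in P_\mu-\{1\}}i(\sigma)\chi_N(\sigma),\qquad
\sw_\mu(N)=\frac1{|G_\mu|}\sum_{\sigma\in P_\mu-\{1\}}j(\sigma)\chi_N(\sigma).
\]
Decompose $M$ into simple $P_\mu$-modules. To each summand $N$, attach the pair $(\lambda(N),\sw_\mu(N))/\dim N$ with multiplicity $\dim N$. We arrange these pairs as
\[
(\lambda_1,\kappa_1)\geq\dots\geq(\lambda_n,\kappa_n)\geq(0,0)
\]
and put
\[
\Delta_\mu(\nu)=\lambda_1+\dots+\lambda_\nu,\qquad\Sigma_\mu(\nu)=\kappa_1+\dots+\kappa_\nu .
\]
Both functions are constant for $\nu\geq\codim M^{P_\mu}$. If $\mu$ lies above an open ball $B$, they depend only on $B$, and we write $\Delta_B$ and $\Sigma_B$.

The number $\lambda(N)$ involves only the action of $I_w$, and the function $i$ on $I_w$ is invariant under conjugation by $G_w$. Hence $M=\bigoplus_{\lambda\geq0}M_\lambda$ as a $G_w$-module, where $M_\lambda$ is the sum of the simple $I_w$-submodules $N$ with $\lambda(N)=\lambda\dim N$. In particular, $\Delta_\mu$ does not depend on $z$. We have $M_0=M^{I_w}$. For $\sigma\in G_\mu-I_w$, the integer $j(\sigma)+1$ is the usual lower index of $\sigma$ acting on $Z_w$ at $z$. So the $\kappa_\nu$ coming from $M_0$ are the classical upper numbering slopes at $z$ of the $\ol G_w$-module $M_0$.

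\begin{proposition}\label{residue}
Fix $w$. For each $\beta\in\bP^1(k)$, choose a flag $(w,z_\beta)$ with $z_\beta$ above $\beta$, and use the index $\beta$ for the objects attached to it.
\begin{itemize}
\item[(1)] For all but finitely many $\beta$, we have $\Sigma_\beta(\nu)=-\min(\nu,\codim M^{I_w})$.
\item[(2)] For $\lambda>0$, we have $\sum_{\beta\in\bP^1(k)}(\sw_\beta(M_\lambda)+\dim M_\lambda)=2\dim M_\lambda$.
\item[(3)] We have $\sum_{\beta\in\bP^1(k)}\sw_\beta(M_0)+\sum_{\beta\in k}\dim M_0/M^{G_\beta}\geq\dim M_0/M^{G_w}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $I=I_w$. For $\sigma\in I-\{1\}$, the map $\phi\mapsto(\sigma\phi-\phi)/s^{i(\sigma)}$ induces a non-zero $k$-derivation $\theta_\sigma$ of the residue field. As a rational vector field on $Z_w$, it has order $j(\sigma)+1$ at $z$. For all but finitely many $z$, we thus have $G_\mu=I$ and $j(\sigma)=-1$ for all $\sigma\neq 1$. This gives (1).

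Let $N=M_\lambda$ with $\lambda>0$. Since $N^I=0$, the sum of $\chi_N$ over any coset of $I$ in $P_\mu$ is $|I|\dim N$. Let $d_z$ be the exponent at $z$ of the different of $Z_w\to Z_w/\ol G_w$. The sum of $j$ over the non-trivial elements of $P_\mu/I$ is $d_z-|G_\mu/I|+1$. Therefore
\[
|G_\mu|\,(\sw_\mu(N)+\dim N)=\sum_{\sigma\in I-\{1\}}\chi_N(\sigma)\ord_z\theta_\sigma+|I|\,d_z\dim N .
\]
Sum this over all $z\in Z_w(k)$. The left side gives $|G_w|$ times the sum in (2). The right side gives $|I|\dim N\,(2-2\,\mathrm{genus}(Z_w)+\sum_z d_z)$, which is $2|G_w|\dim N$ by the Hurwitz formula. This proves (2).

The module $M_0$ defines a sheaf on the affine line $Z_w/\ol G_w-\{\infty\}$, with stalks $M^{G_\beta}$ and global sections $M^{G_w}$. By the Grothendieck--Ogg--Shafarevich formula, its Euler characteristic is $\dim M_0$ minus the left side of (3). It is at most $\dim M^{G_w}$, because $H^2$ vanishes on an affine curve.
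\end{proof}

\subsection{}\label{ends}
We now let the radius vary. Fix a point $b$ and an ultrafilter on $(0,\infty)$ along which one of the following holds:
\[
(+)\ \ \rho\to r\text{ and }\rho>r;\qquad(-)\ \ \rho\to r\text{ and }\rho<r;\qquad(\infty)\ \ \rho\to\infty .
\]
Here $0<r<\infty$. The words \emph{almost all} refer to the ultrafilter. For each $\rho$, let $\mu_\rho=(w_\rho,z_\rho)$ be any flag above $B(b,\rho)$. Then
\[
\sO=\{\phi\in L\;;\;w_\rho(\phi)\geq0\text{ for almost all }\rho\}
\]
is a valuation ring. For a non-zero $\phi\in\cA$ and $\rho$ near the limit, Lemma \ref{gauss} shows that $v_{b,\rho}(\phi)$ equals, in the three cases,
\[
v_{b,r}(\phi)+(\rho-r)\ord_0\wt\phi,\qquad v_{b,r}(\phi)+(r-\rho)\ord_\infty\wt\phi,\qquad\rho\ord_b\phi+v_b(\phi/t_b^{\ord_b\phi}).
\]
This determines $\sO\cap K$. Consequently, in case $(+)$ (resp.\ $(-)$), $\sO$ is the valuation ring of a flag $\mu=(w,z)$ with $w|v_{b,r}$ and $z$ above $0$ (resp.\ $\infty$). We then choose $u\in L$ with $\mu(u)=(0,1)$ (resp.\ $(0,-1)$). In case $(\infty)$, $\sO$ comes from the composite of a place $y$ of $L$ above $b$ with $v_b$, and we choose a uniformizer $u$ at $y$. We call $\mu$, or $y$, the \emph{limit} of the $\mu_\rho$.

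Let $G_\sO$ be the stabilizer of $\sO$, and $e$ its order. In all cases, every $\phi\in L^\times$ can be written
\begin{equation}\label{monomial}
\phi=c\,u^l(1+\epsilon),
\end{equation}
where $c$ is a constant, $l\in\bZ$, and $\epsilon$ lies in the maximal ideal of $\sO$. For $\phi=t_b$, we have $l=e$.

\begin{lemma}\label{limit}
For almost all $\rho$, we have $G_{\mu_\rho}=G_\sO$. For each $\phi$ as in \eqref{monomial}, we have $\mu_\rho(\phi)=(v(c)+l\,w_\rho(u),\,l)$ for almost all $\rho$. Moreover, the following hold for almost all $\rho$.
\begin{itemize}
\item[(1)] In the cases $(\pm)$, we have $w_\rho(u)=(\rho-r)/e$ and
\[
\Sigma_{B(b,\rho)}=\pm\Sigma_\mu,\qquad\Delta_{B(b,\rho)}=\Delta_\mu+|\rho-r|\,\Sigma_\mu .
\]
\item[(2)] In case $(\infty)$, we have $\Sigma_{B(b,\rho)}(\nu)+\min(\nu,\codim M^{G_\sO})=Q_b(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $G$ fixing almost all $w_\rho$ fixes $\sO$. So $G_{\mu_\rho}\subseteq G_\sO$ for almost all $\rho$. By \eqref{monomial} for $t_b$, the reduction of $t_b$ at $w_\rho$ is a scalar multiple of $\wt u^{\,e}$. The ramification index $|G_{\mu_\rho}|$ of $z_\rho$ is therefore $e\ord_{z_\rho}\wt u$. This forces $G_{\mu_\rho}=G_\sO$ and $\ord_{z_\rho}\wt u=1$, and gives the formula for $\mu_\rho(\phi)$. It also shows that $e\,w_\rho(u)-\rho$ is constant, equal to $-r$ in the cases $(\pm)$.

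Apply the formula to the elements $\sigma u/u-1$. In the cases $(\pm)$, a simple module with pair $(\lambda,\kappa)$ at $\mu$ has the pair $(\lambda+|\rho-r|\kappa,\pm\kappa)$ at $\mu_\rho$. For $\rho$ near $r$, this preserves the order of the pairs, and (1) follows.

In case $(\infty)$, the group $G_\sO$ is the inertia group at $y$, and $j(\sigma)=\ord_y(\sigma u/u-1)$ at $\mu_\rho$. So the pair of a simple module at $\mu_\rho$ is $(\lambda+\rho\kappa,\kappa)$, where $\kappa$ is its classical upper numbering slope at $y$ and $\lambda$ is independent of $\rho$. For large $\rho$, the pairs are arranged by decreasing $\kappa$. This gives (2).
\end{proof}

\begin{corollary}\label{derivative}
The function $\rho\mapsto\Delta_{B(b,\rho)}(\nu)$ on $(0,\infty)$ is non-negative, continuous and piecewise affine. Its right derivative is $\Sigma_{B(b,\rho)}(\nu)$.
\end{corollary}

\begin{proof}
The formulas of Lemma \ref{limit}(1) for $\Sigma$ and $\Delta$ hold along every ultrafilter of the given type. So they hold for all $\rho$ close to $r$ on the given side. Moreover $\Delta_\mu=\Delta_{B(b,r)}$ on both sides.
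\end{proof}

\begin{definition}\label{good}
Fix a finite $G$-stable subset $S\subset L^\times$. Call a point \emph{marked} if it is the point $0$, or ramifies in $L$, or lies below a pole of an element of $S$. Each ball contains finitely many marked points.

An open ball $B$ is \emph{good} if there are a flag $\mu=(w,z)$ above $B$, a subgroup $H$ with $G_\mu\subseteq H\subseteq G$, and a place $y_b$ of $L$ above each marked point $b\in B$, with the following properties.
\begin{itemize}
\item[(a)] For all $\nu$, we have $\Sigma_B(\nu)+\min(\nu,\codim M^H)\leq Q_B(\nu)$.
\item[(b)] Let $\phi\in S\cap L^H$ have no pole at any of the $y_b$. Then $\ord_z\wt\phi\geq0$. If $0\in B$, then also $v_0(\phi(y_0))\geq w(\phi)$.
\end{itemize}
\end{definition}

One should think of $H$ as the monodromy group of the ball, and of (b) as a maximum principle. By conjugation, a good ball has such data for every flag above it.

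\begin{proposition}\label{allgood}
Every open ball is good.
\end{proposition}

\begin{proof}
In Steps 1 and 3, it is enough to prove the claim for almost all $\rho$ along an arbitrary ultrafilter of the relevant type.

\emph{Step 1. For each $b$, the ball $B(b,\rho)$ is good for all large $\rho$.}
Choose flags $\mu_\rho$, with limit $y$. For large $\rho$, no point of the ball other than $b$ is marked. Take $H=G_\sO$, and $y_b=y$ if $b$ is marked. Then (a) follows from Lemma \ref{limit}(2). If $\phi$ is as in (b), it has no pole at $y$, so $l\geq0$ in \eqref{monomial}. If $l>0$, then $\phi(y)=0$. If $l=0$, then $v_b(\phi(y))=v(c)=w_\rho(\phi)$. So (b) holds.

\emph{Step 2. If $B(b,\rho)$ is good for all $\rho>r$, then $B(b,r)$ is good.}
Choose data for each $\rho$, and an ultrafilter of type $(+)$. For almost all $\rho$, the ball $B(b,\rho)$ has the same marked points as $B(b,r)$, and the subgroup $H$ and the chosen places are independent of $\rho$. We use them together with the limit $\mu=(w,z)$ of the chosen flags. Lemma \ref{limit} gives $G_\mu\subseteq H$ and (a). For $\phi$ as in (b), it gives $\ord_z\wt\phi=l\geq0$ and $w(\phi)\leq w_\rho(\phi)$. So (b) holds.

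\emph{Step 3. If all the open balls $B_\beta\subset B[b,r]$ are good, then $B(b,\rho)$ is good for all $\rho<r$ close to $r$.}
Such a ball has the same marked points as $B[b,r]$. Choose flags $\mu_\rho$, with limit $(w,z_\infty)$. For $\beta\in k$, choose a flag $(w,z_\beta)$ above $B_\beta$, with a subgroup $H_\beta$ and places as in Definition \ref{good}. We keep all these places, and let $H$ be generated by $G_w$ and the $H_\beta$. It contains $G_{\mu_\rho}$ for almost all $\rho$.

Let $\phi$ be as in (b). Its reduction at $w$ is $G_w$-invariant and has no pole at any $z_\beta$ with $\beta\in k$. So it has no pole above the affine line, and it has the same order at all points above $\infty$. Hence $l=-\ord_{z_\infty}\wt\phi\geq0$. By Lemma \ref{limit}, we get $\ord_{z_\rho}\wt\phi\geq0$ and $w_\rho(\phi)\leq w(\phi)$. This proves (b).

We turn to (a). With the notation of Proposition \ref{residue}, put $\nu_0=\codim M^{I_w}$, $\nu_1=\codim M^H$ and
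\[
\Psi(\nu)=\Sigma_\infty(\nu)+\sum_{\beta\in k}\big(\Sigma_\beta(\nu)+\min(\nu,\codim M^{H_\beta})\big).
\]
The term of index $\beta$ is at most $Q_{B_\beta}(\nu)$. For all but finitely many $\beta$, it is also non-negative by Proposition \ref{residue}(1), and hence zero. Since $\Sigma_{B(b,\rho)}=-\Sigma_\infty$, it suffices to prove that
\begin{equation}\label{psi}
\Psi(\nu)\geq\min(\nu,\nu_1).
\end{equation}
The summands $M_\lambda$ divide $[0,n]$ into intervals, the one for $M_0$ being $[\nu_0,n]$. All the $\Sigma_\beta$ are concave on each of these intervals, and so is $\Psi$. At an endpoint $\nu\leq\nu_0$, Proposition \ref{residue}(2) gives $\Psi(\nu)=\nu$. Thus \eqref{psi} holds on $[0,\nu_0]$.

The function $\Psi$ is constant on $[\nu_1,n]$, because $H$ contains all the $G_\beta$ and $H_\beta$. By Proposition \ref{residue}(3), its value there is
\begin{align*}
\Psi(n)&=\nu_0+\sum_{\beta\in\bP^1(k)}\sw_\beta(M_0)+\sum_{\beta\in k}\dim M_0/M^{H_\beta}\\
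&\geq\codim M^{G_w}+\sum_{\beta\in k}\dim M^{G_\beta}/M^{H_\beta}\ \geq\ \nu_1 .
\end{align*}
The last inequality holds because $M^{G_w}/M^H$ injects into $\prod_\beta M^{G_\beta}/M^{H_\beta}$. Concavity on $[\nu_0,\nu_1]$ completes the proof of \eqref{psi}.

\emph{Step 4.}
Suppose that some open ball is not good, and take a maximal chain of such balls. By Step 2, it has no smallest member. By Lemma \ref{nested}, its members have a common point $b$. So they are balls $B(b,\rho)$, whose radii have a supremum $r$ which is not attained. By Step 1, $r$ is finite. By Step 3, some $B_\beta\subset B[b,r]$ is not good. This ball is strictly contained in all members of the chain, which contradicts maximality.
\end{proof}

\begin{theorem}\label{cauchy}
Assume that the point $0$ is unramified in $L$, and let $r>0$. There are a subgroup $H\subseteq G$ and a place $y$ of $L$ above $0$ with the following properties.
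\begin{itemize}
\item[(1)] For all $\nu$, we have $\min(\nu,\codim M^H)\leq Q_{B(0,r)}(\nu)-\Sigma_{B(0,r)}(\nu)$.
\item[(2)] Let $\phi\in L^H$ be integral over $\cA$, and view it in $\wh\cA_0$ by means of $y$. Then every expansion $\sum c_lt^l$ of $\phi$ satisfies $v(c_l)+lr\geq0$ for all $l$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that (2) fails for each of the finitely many pairs $(H,y)$ satisfying (1). For each of them, choose an offending $\phi$ and expansion, and let $N$ be the least index with $v(c_N)+Nr<0$. Put
\[
\phi_{H,y}=t^{-N}\Big(\phi-\sum_{l<N}c_lt^l\Big)\in L^H .
\]
This element has no pole at $y$, nor at any place above a point $b\neq0$. Its value at $y$ has valuation $v(c_N)<-Nr$. But $w(\phi_{H,y})\geq-Nr$ for every $w|v_{0,r}$. If $S$ contains all the $\phi_{H,y}$, then $B(0,r)$ is not good. This contradicts Proposition \ref{allgood}.
\end{proof}

\section{Slopes after pull-back}\label{secmain}

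We return to the setting of \ref{setting}. We prove a slightly stronger form of Theorem \ref{main}, in which unramified slopes count as $0$.

\begin{theorem}\label{mainA}
For every arc $f$ and every $1\leq\nu\leq n$, we have
\[
\sum_{j\leq\nu}\varphi_f\big(a_j(f^*\sF)\big)\leq\sum_ie_i\sum_{j\leq\nu}a_j(\sF,D_i).
\]
\end{theorem}

The proof ends in subsection \ref{endproof}.

\subsection{}\label{reduction}
By \cite[Theorem 1.1]{AFH}, the local homomorphism $\sO_{X,x}\to V_f$ factors through a complete noetherian local ring $A$, such that $\sO_{X,x}\to A$ is flat with regular closed fibre and $A\to V_f$ is surjective. So $A$ is regular, with residue field $k$. By flatness, the generic points of the inverse image of $D$ lie over generic points of $D$. Replacing $X$ by $\spec A$ does not change the left side of the inequality, and by \ref{facts}(a) it does not increase the right side. We therefore assume that $X=\spec A$.

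Let $h_i$ be an equation of $D_i$, and put $h=\prod h_i$. Choose a finite Galois covering $\spec\cB\to U$, with group $\Gamma$, such that $\sF$ comes from a $\Lambda[\Gamma]$-module $M$. By Cohen's structure theorem,
\[
A=W[[x_1,\dots,x_d]]/(p-g),\qquad g\in(x_1,\dots,x_d),
\]
where the $x_j$ are regular parameters, and where we take $g=0$ in equal characteristic. Write the image of $x_j$ in $V$ as $f_j(\pi)$ with $f_j\in ZW[[Z]]$, and put $E=p-g(f_1,\dots,f_d)$. Then $W[[Z]]/(E)$ is a discrete valuation ring which surjects onto $V$, so it equals $V$. Let $F$ be the fraction field of $V$.

\subsection{}\label{threerings}
Let $k'$ be an algebraic closure of the rational function field $k(\xi_1,\dots,\xi_d)$. Let $R\subset R'$ be the rings of \ref{constants} for $k$ and $k'$. We define a polydisc, a disc along the arc, and a generic line:
\begin{align*}
\cP&=R[[t_1,\dots,t_d]]\big/\big(p-g(f_1(s)+t_1,\dots,f_d(s)+t_d)\big),\\
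\cC&=R[[t]]\big/\big(E(s+t)\big),\\
\cA&=R'[[t]]\big/\big(p-g(f_1(s)+[\xi_1]t,\dots,f_d(s)+[\xi_d]t)\big).
\end{align*}
The last two are formal discs. We have homomorphisms
\begin{gather*}
A\to\cP,\quad x_j\mapsto f_j(s)+t_j;\\
\cP\to\cC,\quad t_j\mapsto\tau_j:=f_j(s+t)-f_j(s);\qquad\cP\to\cA,\quad t_j\mapsto[\xi_j]t .
\end{gather*}
The composite $A\to\cC$ factors through the map $V\to\cC$ given by $\pi\mapsto s+t$.

Let $\wh\cP$ be the $(t_1,\dots,t_d)$-adic completion of $\cP[1/s]$. It is a complete local ring, and it maps to $\wh\cC_0$ and to $\wh\cA_0$. Its residue field is the algebraically closed field $\Omega=R[1/s]/(E(s))$. The map $\pi\mapsto s$ embeds $F$ isometrically in $\Omega$. Every element of $\wh\cP$ can be written $\sum_\alpha c_\alpha t_1^{\alpha_1}\cdots t_d^{\alpha_d}$, where the $c_\alpha$ are constants of $R[1/s]$.

For $\rho>0$, put $T=t/s^\rho$ and $\cC_\rho=R[[T]]/(E(s+s^\rho T))$. This is a formal disc. It is a subring of $\wh\cC_0$ which contains $\cC$ and grows with $\rho$.

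\begin{lemma}\label{curved}
Let $\rho>0$.
\begin{itemize}
\item[(1)] Each $\tau_j$ lies in $s^{\varphi_f(\rho)}T\,\cC_\rho$.
\item[(2)] Let $F'\subset\wh\cC_0$ be a finite separable extension of $F$ generated by elements of $\cC_\rho$. Then $G_F^r\subseteq G_{F'}$ for all rational $r>\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\lambda=\min_jv_{0,\rho}(\tau_j)$, computed in $\cC$. The element $E(s)=E(s)-E(s+t)$ lies in the ideal generated by the $\tau_j$, so $v_{0,\rho}(E(s))\geq\lambda$. We have $\tau_j=\sum_{l\geq1}f_j^{[l]}(s)t^l$, and $f_j^{[l]}\in(Z^{\delta_l},E)$ by the definition of $\delta_l$ (with $Z^\infty=0$). Hence $\lambda\geq\min(\varphi_f(\rho),\lambda+\rho)$, and so $\lambda\geq\varphi_f(\rho)$. Since $t$ divides $\tau_j$, an expansion of $\tau_j$ gives the claim.

(2) We may assume that $r\neq1$, since the filtration is decreasing. Let $w$ be the valuation $v_{0,r-\rho}$ of the formal disc $\cC_\rho$. Then $w(t)=r$, and the residue field of $w$ is $k(\wt t\,)$. The valuation $w$ dominates $V$, hence also the ring of integers of $F'$. Let $\varpi$ be a uniformizer of $F'$.

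If $r<1$, then $\wt\pi=\wt t$. As $\pi$ is a unit times $\varpi^{[F':F]}$, the element $\wt t$ is an $[F':F]$-th power in $k(\wt t\,)$. So $F'=F$.

Let $r>1$ and $F'\neq F$. Increasing $\rho$, we may assume that $1<\rho<r$. Then $\pi/s$ is a unit of $\cC_\rho$, so $F'\subset\cC_\rho[1/s]$ and $w=\ord$ on $F'$. The reductions of elements of $F'^\times$ are units of $k[\wt t\,]$, so they lie in $k$. Choose a constant $c$ such that $\theta=c-\varpi$ vanishes at $t=0$. Then $c\in\fn$.

Let $\Phi$ be the minimal polynomial of $\varpi$ over $V$. The element $\Phi(c)$ of $\cC$ is divisible by $t$. Consider the local homomorphism $\cC\to V$ given by $R\to W$ and $t\mapsto\pi$. It is the identity on $V$, and it sends $\Phi(c)$ to the uniformizer $\Phi(0)$. So $\Phi(c)/t$ is a unit of $\cC$. Thus $w(\Phi(c))=r$, and the reduction of $\Phi(c)$ has degree $1$. On the other hand,
\[
\Phi(c)=\sum_{l\geq1}\Phi^{[l]}(\varpi)\,\theta^l ,
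\]
and $\wt\theta$ is a non-zero polynomial without constant term. The reductions of the non-zero terms have distinct degrees $l\deg\wt\theta$. So the term $l=1$ has valuation $r$, and all the others have larger valuation. By the Newton polygon of $\Phi(\varpi+Y)$, this means that $w(\theta)>\ord(\varpi'-\varpi)$ for every other root $\varpi'$ of $\Phi$. Since $r=\ord\Phi'(\varpi)+w(\theta)$, we conclude by \ref{facts}(c).
\end{proof}

\begin{lemma}\label{line}
The homomorphism $A\to\cA$ has the following properties.
\begin{itemize}
\item[(1)] If $0<r<1$ and $\phi\in A$ has multiplicity $e$ at the closed point, then $v_{0,r}(\phi)=er$. In particular, $A\to\cA$ is injective.
\item[(2)] We have $v_0(h_i)=e_i$.
\item[(3)] For a point $b\neq0$ of $\cA$, the prime ideal $\mathfrak q=A\cap(t_b)$ has height at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r<1$, we have $v_{0,r}(x_j)=r$ and $\wt x_j=\xi_jT$. The initial form of $\phi$ does not vanish at $(\xi_1,\dots,\xi_d)$, which gives (1). The map $A\to\cA/(t)$ factors through $V$, with $\pi\mapsto s$, which gives (2).

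For (3), consider the homomorphism $A[[Z]]\to\sO_b$ with $Z\mapsto s$. Its image $A'$ is a noetherian local domain of dimension at most $\dim A/\mathfrak q+1$, and it is dominated by the non-trivial valuation $v_b$. The element $x_j-f_j(Z)$ maps to $[\xi_j]t$, and $t\neq0$ in $\sO_b$. So the residue field of $v_b$ on the fraction field of $A'$ contains the $\xi_j/\xi_1$, and has transcendence degree at least $d-1$ over $k$. Abhyankar's inequality \cite[Appendix 2]{ZS} bounds the sum of this degree and of the rational rank by $\dim A'$. Hence $\dim A'\geq d$ and $\dim A/\mathfrak q\geq d-1$.
\end{proof}

\subsection{End of the proof of Theorem \ref{mainA}}\label{endproof}
Let $K$ be the fraction field of $\cA$, let $L$ be a factor of $\cB\otimes_AK$, and let $G\subseteq\Gamma$ be its stabilizer. We apply \S\ref{secram} to $L/K$ and $M$. Fix $\nu$, and write $Q(r)$, $\Sigma(r)$ and $\Delta(r)$ for the values at $\nu$ of the functions attached to $B(0,r)$.

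A point $b$ can ramify in $L$ only if it is a zero of $h$. In that case $b\neq0$ and $A\cap(t_b)=(h_i)$ for some $i$, by Lemma \ref{line}. By \ref{facts}(a), we then have $Q_b(\nu)\leq\ord_b(h_i)\sum_{j\leq\nu}a_j(\sF,D_i)$. With \eqref{jensen}, this gives
\begin{equation}\label{intQ}
\int_0^\infty Q(r)\,dr=\sum_{b\neq0}d(0,b)\,Q_b(\nu)\leq\sum_ie_i\sum_{j\leq\nu}a_j(\sF,D_i).
\end{equation}

Let $\cB^+$ be the integral closure of $A$ in $\cB$. As $\Gamma$ acts freely on $\spec\cB$, there is an $N$ such that, for each $\sigma\neq1$, the ideal of $\cB^+$ generated by the $\sigma\phi-\phi$ $(\phi\in\cB^+)$ contains $h^N$. So $i(\sigma)\leq Nv_{0,r}(h)$ for any flag above $B(0,r)$. By Lemma \ref{line}(1),
\begin{equation}\label{boundary}
\lim_{r\to0}\Delta(r)=0 .
\end{equation}

We claim that, for every $r>0$,
\begin{equation}\label{count}
\#\{j\leq\nu\;;\;\varphi_f(a_j(f^*\sF))>r\}\leq Q(r)-\Sigma(r).
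\end{equation}
Write $r=\varphi_f(\rho)$, and take $H$ and $y$ as in Theorem \ref{cauchy}. The place $y$ gives an $A$-homomorphism $\cB\to\wh\cA_0$. Modulo $t$, its image is algebraic over $F$, so it lies in $\Omega$. Since $\cB$ is \'etale over $A[1/h]$, the resulting point $\cB\to\Omega$ lifts uniquely to $\cB\to\wh\cP$. By uniqueness of lifts, the composite $\cB\to\wh\cP\to\wh\cA_0$ is the given map.

Let $\phi\in(\cB^+)^H$, and write its image in $\wh\cP$ as $\sum_\alpha c_\alpha t_1^{\alpha_1}\cdots t_d^{\alpha_d}$ with constants $c_\alpha$. Its image in $\wh\cA_0$ is
\[
\sum_l\Big(\sum_{|\alpha|=l}c_\alpha[\xi]^\alpha\Big)t^l .
\]
The $\xi_j$ are algebraically independent over $k$. So the coefficient of $t^l$ is a constant of $R'[1/s]$, of valuation $\min_{|\alpha|=l}v(c_\alpha)$. Theorem \ref{cauchy}(2) gives $v(c_\alpha)+|\alpha|r\geq0$ for all $\alpha$. By Lemma \ref{curved}(1), the image $\sum c_\alpha\tau_1^{\alpha_1}\cdots\tau_d^{\alpha_d}$ of $\phi$ in $\wh\cC_0$ then converges $T$-adically in $\cC_\rho$.

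Thus Lemma \ref{curved}(2) applies to the extension $F'$ of $F$ generated by the image of $\cB^H$ in $\wh\cC_0$. The point $\cB\to\Omega$ defines a homomorphism $G_F\to\Gamma$, through which $M$ corresponds to $f^*\sF$, and $G_{F'}$ is the inverse image of $H$. So $G_F^{r'}$ maps into $H$ for all $r'>\rho$. Consequently, $a_j(f^*\sF)>\rho$ implies $j\leq\codim M^H$. Now \eqref{count} follows from Theorem \ref{cauchy}(1).

Finally, integrate \eqref{count} over $[r_0,r_1]$. By Corollary \ref{derivative}, the integral of $-\Sigma$ is $\Delta(r_0)-\Delta(r_1)\leq\Delta(r_0)$. When $r_0\to0$ and $r_1\to\infty$, the integral of the left side tends to $\sum_{j\leq\nu}\varphi_f(a_j(f^*\sF))$. The theorem follows from \eqref{intQ} and \eqref{boundary}. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{divisors}}\label{proofcor}
Let $\nu'$ be the number of $j\leq\nu$ with $a_j(f^*\sF)>0$. For these indices, $a_j(f^*\sF)=c_j(f^*\sF)$. For $\nu'<j\leq\nu$, we have $c_j(f^*\sF)=1$, and $\varphi_f(1)\leq\sum_ie_ic_j(\sF,D_i)$ by \eqref{phibound}. Adding these inequalities to Theorem \ref{mainA} for $\nu'$ gives Theorem \ref{main}.

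The corollary is checked at each generic point $y$ of $f^{-1}(D)$. If $y$ has residue characteristic $0$, the slopes at $y$ are $1$ and the logarithmic slopes are $0$, so both assertions are clear. Otherwise, extend $\sO_{Y,y}$ as in \ref{facts}(b). Then (1) follows from Theorem \ref{main} and \eqref{phibound}.

For (2), we use tame coverings, as in \cite[\S6]{Hu}. Localize $X$ at $f(y)$, and let $h_i$ be equations of the $D_i$, of valuation $e_i$ at $y$. For $N$ prime to $p$, the scheme $X_N$ obtained by adjoining the $h_i^{1/N}$ is regular. Let $V_N$ be obtained from the strict henselization of $\sO_{Y,y}$ by adjoining an $N$-th root of a uniformizer. Then $f$ lifts to $\spec V_N\to X_N$, and $h_i^{1/N}$ has valuation $e_i$ in $V_N$. By (1) and \ref{facts}(d),
\[
N\sum_{j\leq\nu}\lc_j(f^*\sF,y)\leq\sum_ie_i\sum_{j\leq\nu}\big(N\,\lc_j(\sF,D_i)+1\big).
\]
We divide by $N$ and let $N$ tend to infinity. \qed

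\section{\'Etale sheaves with prescribed slopes}\label{secconv}

\subsection{}\label{disccriterion}
Let $F=k'((\pi))$, with $k'$ algebraically closed of characteristic $p$. For a rational $r>1$, let $\bB_r$ be the closed rigid disc $\{\ord t\geq r\}$ over a completed algebraic closure of $F$. The substitution $\pi\mapsto\pi+t$ maps $F$ into $\sO(\bB_r)$. Along this map, a finite Galois extension of $F$ pulls back to a torsor on $\bB_r$. The stabilizer of each connected component of this torsor is the image of $G^r_F$. This is the geometric description of the filtration (\cite[\S3.1]{AS}, \cite[\S2.5]{Sa1}).

\begin{lemma}\label{ASslope}
Let $r>r_0>1$ be rational numbers, $y\in k'[[\pi]]$, $q$ a power of $p$, and $\theta$ a non-zero element of a separable closure of $F$ which is fixed by $G_F^{r_0}$. Assume that the function $\varphi_y$ of \ref{propphi} is differentiable at $r$, and that
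\[
\varphi_y(r)=-q\ord\theta<q(r-r_0).
\]
Then the Artin--Schreier character of $G_F^{r_0}$ defined by $y\theta^q$ is non-trivial on $G^r_F$, and trivial on $G_F^{r'}$ for all $r'>r$.
\end{lemma}

\begin{proof}
By \ref{disccriterion}, the map $F\to\sO(\bB_{r_0})$ extends to $F(\theta)$, sending $\theta$ to an invertible function $\theta(t)$ with $\theta(0)=\theta$. So $\theta(t)/\theta-1$ has Gauss valuation at least $r-r_0$ on $\bB_r$, and $\theta(t)^q-\theta^q$ has positive Gauss valuation there. Constant functions and functions of positive Gauss valuation define trivial Artin--Schreier torsors. Hence, on $\bB_r$, the torsor of $y(\pi+t)\theta(t)^q$ is that of $\theta^q(y(\pi+t)-y(\pi))$.

The latter function has Gauss valuation $\varphi_y(r')-\varphi_y(r)>0$ on $\bB_{r'}$, so the torsor splits there. On $\bB_r$, it has valuation $0$. Its reduction is a monomial of positive degree, because $\varphi_y$ is differentiable at $r$. Such a monomial is not of the form $\phi^p-\phi$, so the torsor does not split on $\bB_r$.
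\end{proof}

\subsection{Proof of Theorem \ref{converse}}\label{proofconverse}
Increase the $\alpha_{ij}$ slightly, and then the $\gamma_j$ by a much smaller amount. We may thus assume that all these numbers are rational and larger than $1$, that the inequalities \eqref{allowed} are strict, and that $\varphi_f$ is differentiable at each $\gamma_j$. For $1\leq\nu\leq n$, put
\[
A_i(\nu)=\sum_{j\leq\nu}\alpha_{ij},\qquad B(\nu)=\sum_{j\leq\nu}\varphi_f(\gamma_j),\qquad B_i(\nu)=\frac{B(\nu)A_i(\nu)}{\sum_le_lA_l(\nu)} .
\]
Then $B_i(\nu)<A_i(\nu)$ and $\sum_ie_iB_i(\nu)=B(\nu)$. Let $e$ be a common denominator of all the $A_i(\nu)$ and $B_i(\nu)$.

Let $y$ be a general $k$-linear combination of a system of regular parameters of $X$. Then $dy$ vanishes nowhere, and $y$ vanishes identically on no $D_i$, since $\dim X\geq2$. By \ref{propphi}, we also have $\varphi_y=\varphi_f$ on the arc, as only finitely many derivatives are involved.

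Let $h_i$ be an equation of $D_i$. Let $q\geq p^2$ be a large power of $p$, and put $N=1+eq/p$, which is prime to $p$. We define a finite covering $U'\to U$ by the equations $z_i^N=h_i$ and
\begin{equation}\label{spectral}
\Theta^{pn}+\sum_{\nu=1}^n\beta_\nu\,\Theta^{p(n-\nu)}+\Theta=0,\qquad
\beta_\nu=y\prod_iz_i^{-eA_i(\nu)}+\prod_iz_i^{-eB_i(\nu)} .
\end{equation}
It is \'etale, because the derivative with respect to $\Theta$ is $1$. Let $\sF$ be the direct image on $U$ of the rank one Artin--Schreier sheaf on $U'$ defined by $y\Theta^q$. Its rank is $nN_0$, with $N_0=pN^m$.

We compute the slopes of $\sF$ over a field $F=k'((\pi))$ in two cases. In the first, $F$ is the fraction field of the arc. In the second, $F$ is obtained from the local ring of $X$ at the generic point of $D_i$ by \ref{facts}(b). In that case $y$ and $dy/d\pi$ are units, so $\varphi_y(r)=r$.

In both cases, the $z_l$ lie in $F_N=F(\pi^{1/N})$. For $q$ large, $\ord\beta_\nu$ equals $-eB(\nu)/N$ in the first case, where $\ord y\geq1$. It equals $-eA_i(\nu)/N$ in the second. The functions $B$ and $A_i$ are concave and increasing. So, for each choice of the $z_l$, the Newton polygon of \eqref{spectral} divides the roots $\theta$ into $n$ groups of $p$ roots, those of the $j$-th group satisfying
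\[
-q\ord\theta=(1-1/N)\,\varphi_f(\gamma_j),\qquad\text{resp.}\qquad-q\ord\theta=(1-1/N)\,\al_{ij}.
\]
Let $r_j$ be the rational number at which $\varphi_y$ takes this value. When $q\to\infty$, it tends to $\gamma_j$, resp.\ to $\alpha_{ij}$.

For the normalized valuation of $F_N$, the pole orders of the coefficients of \eqref{spectral} are bounded independently of $q$, and the derivative is $1$. So the differents of the extensions $F_N(\theta)/F_N$ are bounded. By \ref{facts}(c), so are their conductors. By \ref{facts}(d), all the $z_l$ and $\theta$ are therefore fixed by $G_F^{1+O(1/N)}$.

Fix a rational $r_0>1$ smaller than all the $\alpha_{ij}$ and $\gamma_j$. For $q$ large, the restriction of $\sF$ to $G_F^{r_0}$ is the direct sum of the Artin--Schreier characters of the $y\theta^q$, and Lemma \ref{ASslope} applies to each of them with $r=r_j$. Hence the slopes of $\sF$ over $F$ are $r_1,\dots,r_n$, each repeated $N_0$ times. Taking $q$ large enough proves the theorem. \qed

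\end{document}
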